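\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newenvironment{Hypothesis}[1]{\begin{trivlist}\item[]{\bf Hypothesis #1 }\em}{\end{trivlist}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
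\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}

\title{Center Manifolds for Nonlocal Equations:\\ Sharp Conditions on the Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which convolution kernels permit a center manifold reduction for nonlocal equations on the real line. We first extend the theorem of Faye and Scheel to equations with values in a Banach space, whose kernels have no regularity and may contain infinitely many Dirac masses. A $\cC^k$ nonlinearity yields a $\cC^k$ reduced vector field. For systems in $\R^n$, our condition on the principal part is also necessary. We then show that exponential localization cannot be relaxed. Every kernel in $W^{1,1}$ without an exponential moment, however fast it decays otherwise, is an entry of a smooth system whose small bounded solutions form a set of infinite dimension. For integro-differential systems we obtain a necessary and sufficient condition that applies to all finite measures.
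\end{abstract}

\section{Introduction}

Near a non-hyperbolic equilibrium, the small bounded solutions of a differential equation are orbits of a vector field in few dimensions \cite{pliss,kelley}. The principle extends to ill-posed elliptic problems \cite{kirch}, to equations with memory \cite{dvg,mmnv}, and to equations with both advanced and retarded arguments \cite{hvl,havl}. Faye and Scheel \cite{fs,fscorr} showed that it does not depend on the existence of a phase space. They considered
\begin{equation}\label{e:fs}
u+K*u+\F(u)=0,\qquad u:\R\to\R^n,
\end{equation}
where the matrix kernel $K$ and its derivative are integrable against $\e^{\eta|x|}$ for some $\eta>0$. They parameterized entire small solutions over the kernel of the linearization and recovered a differential equation from the action of translations. Stationary and traveling waves in neural fields are the model case.

Truong, Wahl\'en and Wheeler \cite{tww} adapted this result to the singular kernel of the Whitham equation. Cannon and Scheel \cite{cs} moved it to spaces of continuous functions, where a $\cC^k$ pointwise nonlinearity gives a $\cC^k$ manifold and, after a change of variables, a $\cC^k$ vector field.

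Three restrictions are singled out in \cite[\S5]{fs}. The unknown has finitely many components. The principal part is the identity, although an extension to Dirac masses is outlined in \cite[\S2.3]{fs}. Finally, the kernel is exponentially localized. Regarding the last point, Faye and Scheel raise the possibility of working with sufficiently many algebraic moments instead. Individual pulses can indeed be constructed for such kernels \cite{st}, but to our knowledge the question of a reduction has remained open. We remove the first two restrictions and prove that the third cannot be removed.

\paragraph{Summary of main results.}
Let $X$ be a real Banach space. We absorb the identity into the kernel and study
\begin{equation}\label{e:main}
\T*u+\F(u,\mu)=0,\qquad u:\R\to X,\quad \mu\in\R^d,
\end{equation}
under the following assumptions, made precise in Section \ref{s:hyp}.
\begin{itemize}
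\item \emph{Kernel} (H1): $\T$ is an exponentially localized sum of an integrable function and Dirac masses. Its symbol is Fredholm, and is uniformly invertible at high frequencies.
\item \emph{Nonlinearity} (H2): $\F$ is translation invariant, of class $\cC^k$ with $k\geq1$, tangent to zero, and depends exponentially weakly on distant values of $u$.
\end{itemize}

\begin{thm}\label{t:intro}
Under (H1) and (H2), the small bounded solutions of \eqref{e:main} lie on a $\cC^k$ graph over the finite-dimensional kernel of $\T$. Translations act on this graph as the flow of a $\cC^k$ vector field. If $X=\R^n$ and the condition at high frequencies is violated, the conclusion fails for some smooth $\F$.
\end{thm}

Our second result concerns localization. For a finite real Borel measure $\K$ on $\R$, define the \emph{tail}
\[
\K^\sharp(x):=\K((-\infty,x])\ \text{ for }x<0,\qquad \K^\sharp(x):=-\K((x,\infty))\ \text{ for }x\geq0 .
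\]
A function or measure \emph{has an exponential moment} if its absolute value integrates $\e^{\eta|x|}$ for some $\eta>0$. Consider the integro-differential systems
\begin{equation}\label{e:ide}
\bu'=\bff\big(\bu,\K*\bg(\bu)\big),\qquad \bu:\R\to\R^n,
\end{equation}
with $\bg:\R^n\to\R^{n'}$ and $\bff:\R^n\times\R^{n'}\to\R^n$ smooth and vanishing at the origin. Let $\mathcal S_\delta$ be the set of solutions with $\sup|\bu|\leq\delta$, with the topology of locally uniform convergence.

\begin{thm}\label{t:iff}
For every finite real Borel measure $\K$, the following are equivalent.
\begin{enumerate}
\item $\K^\sharp$ has an exponential moment.
\item For every system \eqref{e:ide} there are $\delta>0$ and a continuous injection of $\mathcal S_\delta$ into some $\R^M$ that carries translations to the flow of a $\cC^1$ vector field.
\item For every system \eqref{e:ide} with $n=3$, $n'=1$, there are $\delta>0$ and a continuous injection of $\mathcal S_\delta$ into some $\R^M$.
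\end{enumerate}
If $\K\in W^{1,1}(\R)$ or $\K\geq0$, then (i) holds if and only if $\K$ itself has an exponential moment.
\end{thm}

In the setting of \cite{fs}, this has the following consequence.

\begin{cor}\label{c:fs}
Let $\K\in W^{1,1}(\R)$ have no exponential moment. There is a system \eqref{e:fs} with $n=5$ such that
\begin{enumerate}
\item one entry of $K$ is $-\K$, and all other entries and their derivatives have exponential moments;
\item the only root of $\det(I+\widehat K(\nu))$ on $\rmi\R$ is $\nu=0$, with multiplicity three;
\item $\F$ satisfies (H2) for every $k$;
\item for every $\delta>0$, the set of solutions with $\sup|u|\leq\delta$ contains balls of every finite dimension.
\end{enumerate}
\end{cor}

The mechanism is that of a delay line. Over a distance $L$, a slowly decaying kernel attenuates a signal by a factor $\e^{-\mathrm{o}(L)}$. A coefficient of size $\alpha$, however small, amplifies it by $\e^{\alpha L}$ over a comparable distance. A single scalar variable can therefore sustain many signals, which are stored in the tail of the kernel. The difficulty is to keep these signals from interfering when nothing is known about the shape of $\K$. We resolve it with a theorem of Hadamard on Hankel determinants.

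\paragraph{Outline.} Section \ref{s:results} contains the hypotheses and precise statements. We prove Theorem \ref{t:intro} in Section \ref{s:red}, and Theorem \ref{t:iff} and Corollary \ref{c:fs} in Section \ref{s:neg}. Sections \ref{s:app} and \ref{s:disc} give applications and describe what remains open. Two classical arguments are carried out in the appendices.

\section{Center manifolds and their limits --- main results}\label{s:results}

We fix the setting in Section \ref{s:hyp}, state the reduction theorem in Section \ref{s:precise}, and state its converses in Section \ref{s:sharp}. Section \ref{s:use} explains how to use the theorem.

\subsection{Setting and hypotheses}\label{s:hyp}

\paragraph{Functions and kernels.} For $\eta>0$, let $\cC_{-\eta}$ be the space of continuous $u:\R\to X$ with
$\|u\|_{-\eta}:=\sup_x\e^{-\eta|x|}|u(x)|<\infty$. We write $\|u\|_\infty$ for the supremum norm and $\tau_xu:=u(\cdot+x)$. Note that
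\begin{equation}\label{e:shift}
\|\tau_xu\|_{-\eta}\leq \e^{\zeta|x|}\|u\|_{-\zeta},\qquad 0<\zeta\leq\eta .
\end{equation}
For $\eta\geq0$, let $\cA_\eta$ consist of the $\mathcal L(X)$-valued kernels $K=\sum_jA_j\delta_{\xi_j}+K_{\rm a}$, with distinct $\xi_j$ and Bochner integrable $K_{\rm a}$, such that
\[
\|K\|_{\cA_\eta}:=\sum_j\|A_j\|\e^{\eta|\xi_j|}+\int_\R\|K_{\rm a}(x)\|\e^{\eta|x|}\md x<\infty .
\]
This is a Banach algebra under convolution, and it acts boundedly on $\cC_{-\zeta}$ for $\zeta\leq\eta$. The kernels without Dirac masses form an ideal $L^1_\eta$. The symbol $\widehat K(\nu):=\int\e^{-\nu x}K(\md x)$ acts on the complexification of $X$, and is bounded and holomorphic for $|\Re\nu|<\eta$.

\paragraph{The linear part.}
\begin{Hypothesis}{(H1)}
\begin{enumerate}
\item (Localization) $\T\in\cA_{\eta_0}$ for some $\eta_0>0$.
\item (Ellipticity) $\widehat\T(\rmi\ell)$ is invertible for all large $|\ell|$, and $\limsup_{|\ell|\to\infty}\|\widehat\T(\rmi\ell)^{-1}\|<\infty$.
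\item (Fredholm property) $\widehat\T(\rmi\ell)$ is a Fredholm operator for every $\ell\in\R$.
\end{enumerate}
\end{Hypothesis}
For $X=\R^n$, condition (iii) is automatic and (ii) means $\liminf_{|\ell|\to\infty}|\det\widehat\T(\rmi\ell)|>0$. For \eqref{e:fs}, the hypothesis therefore asks only that $K\in L^1_{\eta_0}$.

\paragraph{The nonlinear part.}
\begin{Hypothesis}{(H2)}
We have $\F(u,\mu)(x)=F(\tau_xu,\mu)$, where $F$ maps the convex set
\[
\mathcal U=\{(u,\mu)\in\cC_{-\eta_0}\times\R^d:\ \|u\|_\infty\leq r,\ |\mu|\leq r\}
\]
into $X$, for some $r>0$. The map $F$ is of class $\cC^k$ on $\mathcal U$, $k\geq1$, with bounded derivatives, and $F(0,0)=0$, $D_uF(0,0)=0$.
\end{Hypothesis}
Since $\mathcal U$ has no interior, we spell out what this means. For $j\leq k$ there are bounded continuous maps $D^jF$ from $\mathcal U$ into the $j$-linear operators on $\cC_{-\eta_0}\times\R^d$, with $D^0F=F$ and
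\[
D^jF(z')-D^jF(z)=\int_0^1D^{j+1}F(z+t(z'-z))[z'-z]\,\md t,\qquad j<k .
\]
The chain rule then holds for $\cC^k$ maps with values in $\mathcal U$. No assumption on a truncated nonlinearity is made.

\subsection{The reduction theorem --- precise statement}\label{s:precise}

By Lemma \ref{l:symbol} below, $\widehat\T(\nu)^{-1}$ has finitely many poles on $\rmi\R$, with principal parts of finite rank. Define
\begin{equation}\label{e:res}
\cR(x):=\sum_{\nu\in\rmi\R}\operatorname{Res}_\nu\big(\e^{\nu x}\widehat\T(\nu)^{-1}\big),\qquad
\E_0:=\operatorname{span}\{\cR(\cdot+\xi)y:\ \xi\in\R,\ y\in X\}.
\end{equation}
Then $\E_0$ is a finite-dimensional, translation invariant space of real exponential polynomials. Define $\sA:\E_0\to\E_0$, $\sB:X\to\E_0$ and $\sC:\E_0\to X$ by
\[
\sA v:=v',\qquad \sB y:=\cR(\cdot)y,\qquad \sC v:=v(0).
\]
The eigenvalues of $\sA$ are imaginary.

\begin{thm}[Reduction]\label{t:red}
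Assume (H1) and (H2), and let $\eta>0$ be sufficiently small. Then $\E_0$ is the kernel of $\T*$ on $\cC_{-\eta}$. There are a bounded projection $\Q:\cC_{-\eta}\to\E_0$, numbers $\epsilon,\delta,C>0$, and a map
\[
\Psi:\E_0\times\{|\mu|<\delta\}\to\ker\Q\subset\cC_{-\eta}
\]
with the following properties, for $|\mu|<\delta$.
\begin{enumerate}
\item \emph{(smoothness and tangency)} $\Psi\in\cC^k$, $\Psi(0,0)=0$, and $D_v\Psi(0,0)=0$.
\item \emph{(reduced vector field)} The vector field $f(v,\mu):=\sA v+\sB\,(\T*\Psi(v,\mu))(0)$ is of class $\cC^k$ and generates a global flow $\varphi_x$ on $\E_0$.
\item \emph{(invariance)} $\tau_x(v+\Psi(v,\mu))=\varphi_x(v)+\Psi(\varphi_x(v),\mu)$ for all $v\in\E_0$ and $x\in\R$.
\item \emph{(from solutions to orbits)} If $u$ solves \eqref{e:main} and $\|u\|_\infty\leq\delta$, then $u=v+\Psi(v,\mu)$ with $v=\Q u$, and $\sup_x|\varphi_x(v)|\leq C\|u\|_\infty\leq\epsilon$.
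\item \emph{(from orbits to solutions)} If $\sup_x|\varphi_x(v)|\leq\epsilon$, then $u=v+\Psi(v,\mu)$ solves \eqref{e:main}, and $\|u\|_\infty\leq C(\sup_x|\varphi_x(v)|+|\mu|)$.
\end{enumerate}
\end{thm}

Evaluating (iii) at the origin shows that small continuous solutions are of class $\cC^k$ in $x$, although neither $\T$ nor $\F$ need be smoothing.

\subsection{Sharpness --- ellipticity and localization}\label{s:sharp}

\begin{prop}[Ellipticity is necessary]\label{p:ell}
Let $X=\R^n$, and let $\T$ satisfy (H1)(i) but not (H1)(ii). There is $\xi\in\R$ such that, for $\F(u,\mu)=\mu_1u+\mu_2u(\cdot-\xi)$, equation \eqref{e:main} has nonconstant periodic solutions for which $|\mu|$, the amplitude and the period are all arbitrarily small. In particular, the conclusion of Theorem \ref{t:red} fails.
\end{prop}

Theorem \ref{t:intro} is the combination of Theorem \ref{t:red} and Proposition \ref{p:ell}. The negative part of Theorem \ref{t:iff} rests on the following result.

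\begin{thm}[Localization is necessary]\label{t:neg}
Let $\K$ be a finite real Borel measure such that $\K^\sharp$ has no exponential moment. There are smooth, compactly supported maps $\Omega:\R^2\to\R^2$ and $a,b,c:\R^2\to\R$, vanishing to infinite order at the origin, such that the system
\begin{equation}\label{e:sys}
s'=\Omega(s),\qquad y'=a(s)\,y+b(s)\,\K*\big(c(s)y\big)
\end{equation}
has the following property. For every $N\geq2$, the first equation has a solution with $\|s\|_\infty\leq1/N$ for which the second equation has $N$ linearly independent bounded solutions.
\end{thm}

\subsection{Using the theorem --- nonlinearities and Taylor jets}\label{s:use}

\paragraph{Nonlinearities.} Let $K_0,K_1$ be kernels with exponential moments, possibly containing Dirac masses and acting between different Banach spaces. Let $g$ be of class $\cC^k$ near the origin, with $g(0,0)=0$ and $D_ug(0,0)=0$. Then
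\begin{equation}\label{e:ex}
\F(u,\mu)=K_0*g(K_1*u,\mu)
\end{equation}
satisfies (H2) for small $r$ and $\eta_0$. Indeed,
\[
D_u^jF(u,\mu)[w_1,\dots,w_j]=\int K_0(\md y)\,D^j_ug\big((K_1*u)(-y),\mu\big)\big[(K_1*w_1)(-y),\dots,(K_1*w_j)(-y)\big].
\]
This form is bounded on $\cC_{-\eta_0}$ once $K_0\in\cA_{k\eta_0}$ and $K_1\in\cA_{\eta_0}$. It depends continuously on $(u,\mu)\in\mathcal U$ by dominated convergence. Derivatives in $\mu$ are treated in the same way.

\paragraph{Taylor jets.} For $k\geq2$ and without parameters, differentiating the fixed point equation \eqref{e:fp} twice at the origin gives
\[
f(v)=\sA v-\tfrac12\sB\,D^2F(0)[v,v]+\mathrm{o}(|v|^2).
\]
For instance, suppose that $\nu=0$ is the only imaginary root of a scalar symbol $\widehat\T(\nu)=\nu/\alpha+\mathcal O(\nu^2)$, and that $\F(u)=-u^2$. Then $\cR\equiv\alpha$ and $f(v)=\alpha v^2+\mathrm{o}(v^2)$, in agreement with \cite[\S2.6]{fs}.

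\section{Proof of the reduction theorem}\label{s:red}

As in \cite{fs}, we construct whole trajectories by a contraction and obtain the flow from translations. We replace the Fredholm theory used there by a splitting of $\widehat\T^{-1}$ into its principal parts and a localized remainder, a device familiar from Volterra equations \cite{gls}; see also \cite{hvl}. This turns \eqref{e:main} into a differential equation on $\E_0$ coupled to a fixed point problem. We then truncate only the variable in $\E_0$, as is done for evolution equations in Banach spaces \cite{hi}.

\subsection{Inverting the symbol}

We use two classical results.
\begin{itemize}
\item \emph{Wiener's lemma} \cite{bp,bk}. Suppose that $\sum_jA_j\e^{-\rmi\ell\xi_j}$ has summable coefficients in a unital Banach algebra, and is invertible for all $\ell\in\R$ with uniformly bounded inverse. Then the inverse is a series of the same kind.
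\item \emph{The analytic Fredholm theorem} \cite[\S XI.8]{ggk}. If a holomorphic family of Fredholm operators on a connected open set is invertible at one point, then its inverse is meromorphic, and the coefficients of its principal parts have finite rank.
\end{itemize}

\begin{lem}\label{l:symbol}
Assume (H1). There is $\eta_1\in(0,\eta_0)$ such that $\widehat\T^{-1}$ is meromorphic near $|\Re\nu|\leq\eta_1$, with finitely many poles, all on $\rmi\R$. The sum $P$ of its principal parts has coefficients of finite rank, and $\widehat\T^{-1}=P+\widehat G$ for a real kernel $G\in\cA_{\eta_1}$.
\end{lem}

\begin{proof}
Let $\T_{\rm d}=\sum A_j\delta_{\xi_j}$ be the discrete part of $\T$. By the Riemann--Lebesgue lemma, $\T_{\rm d}$ also satisfies (H1)(ii). Choose $t_m\to\infty$ with $\e^{\rmi t_m\xi_j}\to1$ for every $j$. Then $\widehat\T_{\rm d}(\rmi\ell+\rmi t_m)\to\widehat\T_{\rm d}(\rmi\ell)$ in norm, so $\widehat\T_{\rm d}(\rmi\ell)$ has a uniformly bounded inverse for all real $\ell$.

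By Wiener's lemma, $\T_{\rm d}$ is invertible in $\cA_0$. Truncating the inverse gives a finite sum $W_0$ of Dirac masses such that $\delta_0-W_0*\T_{\rm d}$ and $\delta_0-\T_{\rm d}*W_0$ have norm less than one in $\cA_0$. By dominated convergence, the same holds in $\cA_\eta$ for some $\eta\in(0,\min\{1,\eta_0\})$. Hence $\T_{\rm d}$ is invertible in $\cA_\eta$.

Write $\T_{\rm d}^{-1}*\T=\delta_0+K_1+K_2$, with $K_1\in L^1_\eta$ of norm less than one and $K_2$ smooth and compactly supported. The kernel $W:=(\delta_0+K_1)^{-1}*\T_{\rm d}^{-1}$ is invertible in $\cA_\eta$, and
\[
W*\T=\delta_0+J,\qquad J:=(\delta_0+K_1)^{-1}*K_2 .
\]
Since $J''\in L^1_\eta$, we have $\widehat J(\nu)=\mathcal O(|\nu|^{-2})$ for $|\Re\nu|\leq\eta$. For large $|\nu|$ in this strip, $\widehat\T(\nu)$ is therefore invertible, with $\widehat\T^{-1}=\widehat W+\mathcal O(|\nu|^{-2})$.

The Fredholm property is open, so $\widehat\T$ is Fredholm on some strip around $\rmi\R$. By the analytic Fredholm theorem we can choose $\eta_1$, with $2\eta_1<\eta$, such that $\widehat\T^{-1}$ has finitely many poles in $|\Re\nu|\leq2\eta_1$, all on $\rmi\R$.

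Let $P(\nu)=P_1/\nu+\mathcal O(|\nu|^{-2})$ at infinity. The function
\[
\widehat\T(\nu)^{-1}-P(\nu)-\widehat W(\nu)+P_1/(\nu+1)
\]
is holomorphic and $\mathcal O(|\nu|^{-2})$ for $|\Re\nu|\leq2\eta_1$. Shifting the contour in the inversion integral shows that it is the symbol of a function of size $\mathcal O(\e^{-2\eta_1|x|})$. Since $1/(\nu+1)$ is the symbol of $\e^{-x}\mathbf 1_{x>0}$, we obtain $G\in\cA_{\eta_1}$. It is real because $\widehat\T^{-1}$ and $P$ respect complex conjugation.
\end{proof}

\subsection{The linear equation}

Writing \eqref{e:res} as a contour integral, we find $\T*\cR=\cR*\T=0$. In particular $\T*v=0$ for $v\in\E_0$. The function $\cR_+:=\mathbf 1_{x\geq0}\cR$ has symbol $P$ for $\Re\nu>0$. Comparing symbols on the line $\Re\nu=\eta_1/2$ gives
\begin{equation}\label{e:fund}
\T*(G+\cR_+)=(G+\cR_+)*\T=\delta_0 .
\end{equation}
Since $\e^{\sA x}=\tau_x$ on $\E_0$, the identity $\cR*\T=0$ says that $\int_\R\e^{\sA(x-y)}\sB\,\T(\md y)=0$. We can therefore define
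\[
\Pi(x):=\int_{(-\infty,x]}\e^{\sA(x-y)}\sB\,\T(\md y)=-\int_{(x,\infty)}\e^{\sA(x-y)}\sB\,\T(\md y).
\]
We use the first formula for $x<0$ and the second for $x>0$. Since $\e^{\sA x}$ grows polynomially, $\Pi(x)=\mathcal O(\e^{-\eta|x|})$ for every $\eta<\eta_0$. Moreover, in the sense of distributions,
\begin{equation}\label{e:Pi}
\Pi'=\sA\Pi+\sB\T,\qquad \sC\Pi=\cR_+*\T=\delta_0-G*\T .
\end{equation}
Finally, for $v_0\in\E_0$, put
\[
V(h,v_0)(x):=\e^{\sA x}v_0+\int_0^x\e^{\sA(x-y)}\sB h(y)\,\md y .
\]
This linear map is bounded from $\cC_{-\zeta}\times\E_0$ into $\cC_{-\zeta}(\R,\E_0)$ for every $\zeta>0$, uniformly for $\zeta$ in compact subsets of $(0,\infty)$.

\begin{lem}\label{l:lin}
Let $0<\zeta\leq\eta_1$ and $h\in\cC_{-\zeta}$. The solutions $u\in\cC_{-\zeta}$ of $\T*u=h$ are exactly the functions
\[
u=\sC V(h,v_0)+G*h,\qquad v_0\in\E_0,
\]
and for each of them $\Pi*u=V(h,v_0)$.
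\end{lem}

\begin{proof}
If $\T*u=h$, then by \eqref{e:Pi} the function $v=\Pi*u$ satisfies $v'=\sA v+\sB h$ and $\sC v=u-G*h$. So $u$ has the stated form.

Conversely, let $u$ have this form. If $h$ has compact support, then $u$ differs from $(G+\cR_+)*h$ by an element of $\E_0$, and $\T*u=h$ by \eqref{e:fund}. The general case follows by truncating $h$ and using dominated convergence.

By the first part, $\Pi*u-V(h,v_0)=\e^{\sA x}v_1$ for some $v_1\in\E_0$ with $\sC\e^{\sA x}v_1\equiv0$. But $\sC\e^{\sA x}v_1=v_1(x)$, so $v_1=0$.
\end{proof}

Taking $h=0$ shows that $\E_0$ is the kernel of $\T*$, and that
\[
\Q u:=(\Pi*u)(0)
\]
is a projection onto it. Note that $\Q\tau_xu=(\Pi*u)(x)$.

\subsection{The fixed point and the reduced flow}

\begin{proof}[Proof of Theorem \ref{t:red}]
Fix $\eta\in(0,\eta_1]$ and put $\sigma=\eta/(k+1)$. Let $\chi:\E_0\to\E_0$ be smooth and compactly supported, with $\chi(v)=v$ for $|v|\leq1$, and set $\chi_\epsilon=\epsilon\chi(\cdot/\epsilon)$. The set $\cB$ of continuous $h$ with $\|h\|_\infty\leq\epsilon$ is closed in each $\cC_{-\zeta}$. For $h\in\cB$ and $p=(v_0,\mu)$ we consider
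\begin{equation}\label{e:fp}
h=S(h,p):=-\F\big(U(h,v_0),\mu\big),\qquad U(h,v_0):=\sC\chi_\epsilon\big(V(h,v_0)\big)+G*h .
\end{equation}
There is $C_1\geq1+\|G\|_{\cA_0}$, independent of $\epsilon$, such that $\|U\|_\infty\leq C_1\epsilon$, and such that $U$ is $C_1$-Lipschitz in $h$ for each norm $\|\cdot\|_{-\zeta}$ with $\sigma\leq\zeta\leq\eta$.

Since $D_uF$ is continuous and vanishes at the origin, we can fix $\epsilon\leq r/C_1$ so small that $\|D_uF(u,\mu)\|\leq1/(2C_1)$ for $\|u\|_\infty,|\mu|\leq C_1\epsilon$. On this set,
\begin{equation}\label{e:small}
\|\F(u,\mu)\|_\infty\leq\|u\|_\infty/(2C_1)+C|\mu| .
\end{equation}
For $|\mu|<\delta$ with $\delta$ small, $S(\cdot,p)$ thus maps $\cB$ into itself. By \eqref{e:shift}, it is a contraction with constant $1/2$ in $\|\cdot\|_{-\zeta}$ for $\sigma\leq\zeta\leq\eta$. Let $h(p)$ be its fixed point. We show in Appendix \ref{a:smooth} that $p\mapsto h(p)\in\cC_{-\eta}$ is of class $\cC^k$. Clearly $h(0,0)=0$, and differentiating \eqref{e:fp} gives $D_{v_0}h(0,0)=0$.

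Define $\Psi(p):=\sC V(h(p),0)+G*h(p)$, and abbreviate $V=V(h(p),v_0)$. Then $v_0+\Psi(p)=\sC V+G*h(p)$. Lemma \ref{l:lin} gives
\[
\T*\Psi(p)=h(p),\qquad \Q\Psi(p)=0,\qquad \Q\tau_x(v_0+\Psi(p))=V(x).
\]
This proves (i), and shows that $f(p)=\sA v_0+\sB h(p)(0)$ is of class $\cC^k$.

We have $V(\tau_xh(p),V(x))=\tau_xV$. Hence $\tau_xh(p)$ solves \eqref{e:fp} with $V(x)$ in place of $v_0$, and by uniqueness $h(V(x),\mu)=\tau_xh(p)$. Consequently
\[
V'(x)=\sA V(x)+\sB h(p)(x)=f(V(x),\mu).
\]
So $\varphi_x(v_0)=V(x)$, which gives (ii) and (iii).

Let $u$ solve \eqref{e:main} with $\|u\|_\infty\leq\delta$, and put $h=-\F(u,\mu)$. After decreasing $\delta$, we have $h\in\cB$ by \eqref{e:small}, and $\|\Pi*u\|_\infty\leq C\|u\|_\infty\leq\epsilon$. By Lemma \ref{l:lin}, $V(h,\Q u)=\Pi*u$. The truncation is therefore inactive, and $U(h,\Q u)=u$. Thus $h=h(\Q u,\mu)$, which proves (iv).

Conversely, if $\|V\|_\infty\leq\epsilon$, then $u=v_0+\Psi(p)$ equals $U(h(p),v_0)$. Hence $\T*u=h(p)=-\F(u,\mu)$. The bound in (v) follows from $u=\sC V-G*\F(u,\mu)$ and \eqref{e:small}.
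\end{proof}

\subsection{Proof of Proposition \ref{p:ell}}

There are $\ell_j\to\infty$ and eigenvalues $\lambda_j\to0$ of $\widehat\T(\rmi\ell_j)$, with eigenvectors $e_j$. Since $\int_0^1\sin^2(\ell_j\xi)\,\md\xi\to1/2$, Fatou's lemma provides $\xi$ such that $|\sin(\ell_j\xi)|\geq1/2$ along a subsequence. Along it, the equation
\[
\mu_1+\mu_2\e^{-\rmi\ell_j\xi}=-\lambda_j
\]
has real solutions $\mu\to0$. Every multiple of $\Re(\e^{\rmi\ell_jx}e_j)$ then solves \eqref{e:main}, and has period $2\pi/\ell_j$.

On the other hand, let $v$ be a nonconstant $t$-periodic orbit of a vector field with Lipschitz constant $\Lambda$. Since $v'$ has mean zero, $\|v'\|_\infty\leq\Lambda t\|v'\|_\infty$, so $t\geq1/\Lambda$; compare \cite{yorke}. This excludes a reduced vector field that is Lipschitz near the origin uniformly in $\mu$.\qed

\section{Kernels without exponential localization --- proofs}\label{s:neg}

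Throughout this section $\K$ is a finite real Borel measure, and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\R)$. In Sections \ref{s:test} and \ref{s:links} we show that a slowly decaying tail transmits arbitrarily many independent signals with subexponential loss. In Section \ref{s:many} we use this to build linear equations with many bounded solutions. Section \ref{s:end} assembles these into one autonomous system.

\subsection{Tails and test functions}\label{s:test}

Let $\cD$ be the Fr\'echet space of smooth functions supported in $[-1,1]$. For $\psi_1,\psi_2\in\cD$ put
\[
t_n(\psi_1,\psi_2):=\langle\psi_1(\cdot-n),\K*\psi_2\rangle,\qquad n\in\Z .
\]
Since $\K$ is finite, $t_n\to0$ as $|n|\to\infty$. We call $\K$ \emph{thin at $+\infty$} if, for every pair $\psi_1,\psi_2$, the sequence $t_n$ decays exponentially as $n\to+\infty$. The rate may depend on the pair. Thinness at $-\infty$ is defined in the same way.

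\begin{lem}\label{l:baire}
If $\K$ is thin at both ends, then $\K^\sharp$ has an exponential moment.
\end{lem}

\begin{proof}
The closed sets $\{(\psi_1,\psi_2):|t_n|\leq j\e^{-|n|/j}\text{ for all }n\}$, $j\geq1$, cover $\cD\times\cD$. By Baire's theorem one of them has an interior point. Bilinearity then gives $m,\eta,C>0$ such that
\[
|t_n(\psi_1,\psi_2)|\leq C\|\psi_1\|_{\cC^m}\|\psi_2\|_{\cC^m}\e^{-\eta|n|}.
\]
Let $\phi_t$ be a standard even mollifier supported in $[-t,t]$, with $t\leq1/2$, and put $\Phi_t=\phi_t*\phi_t$. Taking $\psi_1=\phi_t(\cdot-\xi)$ with $|\xi|\leq1/2$ and $\psi_2=\phi_t$, we obtain
\[
|\K*\Phi_t(x)|\leq Ct^{-2m-2}\e^{-\eta|x|}.
\]
Integrating from $\pm\infty$ gives the same bound for $\K^\sharp*\Phi_t(x)$ when $|x|>1$. Since $\K^\sharp$ has bounded variation, $\|\K^\sharp-\K^\sharp*\Phi_t\|_{L^1}\leq Ct$. For large $|n|$, the choice $t=\e^{-\eta|n|/(2m+3)}$ yields $\int_n^{n+1}|\K^\sharp|\leq C\e^{-\eta|n|/(2m+3)}$.
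\end{proof}

\subsection{Links}\label{s:links}

The next lemma is a special case of Hadamard's theorem on the polar singularities of a power series \cite{had}. We give a proof in Appendix \ref{a:had}.

\begin{lem}\label{l:had}
Let $t_n\to0$ be a real sequence with $\limsup_{n\to\infty}|t_n|^{1/n}=1$. Then, for every $R\geq1$,
\[
\limsup_{n\to\infty}\big|\det(t_{n+i+j})_{0\leq i,j<R}\big|^{1/n}=1 .
\]
\end{lem}

\begin{lem}\label{l:link}
Suppose that $\K$ is not thin at $+\infty$. Let $J\geq1$ and $R=2J+1$. There are Euclidean spaces $\fB$ and $\fC$ of functions supported in $[-R,R]$, each spanned by $R$ integer translates of an element of $\cD$, with the following property. For every $\kappa>0$ there are arbitrarily large integers $L$ such that any subspaces $\fB'\subset\fB$ and $\fC'\subset\fC$ of codimension at most $J$ contain unit vectors $b$ and $c$ with
\[
\langle b(\cdot-L),\K*c\rangle\geq\e^{-\kappa L}.
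\]
If $\K$ is not thin at $-\infty$, the same holds with $b(\cdot+L)$ in place of $b(\cdot-L)$.
\end{lem}

\begin{proof}
Choose $\psi_1,\psi_2$ with $\limsup_{n\to\infty}|t_n|^{1/n}=1$. Declare the functions $\psi_1(\cdot-i)$ and $\psi_2(\cdot+j)$, $0\leq i,j<R$, to be orthonormal bases of $\fB$ and $\fC$. In these bases, the form $\langle b(\cdot-L),\K*c\rangle$ has the matrix $H_L=(t_{L+i+j})$.

The matrices $H_L$ are uniformly bounded. By Lemma \ref{l:had}, the smallest singular value of $H_L$ is therefore at least $\e^{-\kappa L}$ for infinitely many $L$. For such $L$, the subspaces $H_L\fC'$ and $\fB'$ of $\R^R$ both have dimension at least $J+1$, so they intersect nontrivially. Take a unit vector $c\in\fC'$ with $H_Lc\in\fB'$, and let $b=H_Lc/|H_Lc|$. The last assertion follows by reflection.
\end{proof}

A \emph{link} with lag $\pm L$ is a pair of unit vectors $b$ and $c$ as in the lemma, translated so that $c$ is centered at some point $x$ and $b$ at $x\pm L$. We call $c$ the \emph{emitter} and $b$ the \emph{receiver}. Their \emph{windows} are the intervals of radius $R$ about their centers. The lemma will be used in the following way.

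\medskip\noindent\textbf{Selection principle.}
\emph{Fix the positions of $J$ links, with lags provided by Lemma \ref{l:link}. For each ordered pair $m\neq m'$, prescribe one homogeneous bilinear condition on the receiver of link $m$ and the emitter of link $m'$. Then the links can be chosen to satisfy all these conditions.}
\medskip

Indeed, choose the links one after another. Those already chosen impose fewer than $J$ linear conditions on the new receiver, and fewer than $J$ on the new emitter.

\subsection{Linear equations with many bounded solutions}\label{s:many}

The coefficients of our linear equation will be read off a slow clock on the cylinder $Z=(\R/\Z)\times[-4,4]$, with coordinates $(\theta,\rho)$.

\begin{prop}\label{p:many}
Suppose that $\K$ fails to be thin at one end at least. Let $N\geq2$ and $\epsilon>0$. There are smooth functions $\omega,\gamma,a,b,c$ on $Z$, with $\cC^N$ norms at most $\epsilon$, and an entire solution of $\theta'=\omega$, $\rho'=\gamma$ with $|\rho|\leq3$, along which the equation
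\begin{equation}\label{e:liny}
y'=a\,y+b\,\K*(c\,y)
\end{equation}
has $N$ linearly independent bounded solutions.
\end{prop}

\begin{proof}
We use the same letters for functions on $Z$ and for their values along the clock solution. Parameters are chosen in the order $N,\alpha,\kappa,L$. Constants $C$ do not depend on the lags.

\medskip\noindent\emph{Case 1: $\K$ is thin at neither end.}
We construct compactly supported solutions. Each one is switched on by a signal from its right and switched off by a signal from its left.

\emph{The clock.} Fix disjoint closed intervals $I_1<\dots<I_{2N}$ of equal length $\lambda$ in $(-2,2)$. Fix smooth functions $\gamma_\pm(\rho)\geq0$ that vanish for $|\rho|\geq3$ and have positive sum on $(-3,3)$. We require $(\gamma_-,\gamma_+)=(1,0)$ on $I_m$ for odd $m$, and $(\gamma_-,\gamma_+)=(0,1)$ on $I_m$ for even $m$.

Let $\alpha_0\geq0$ be smooth, supported in $(0.4,0.6)$, with integral one. Put
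\[
a(\rho)=\alpha\sum_{m=1}^{2N}(-1)^{m+1}\alpha_0\big((\rho-\min I_m)/\lambda\big),
\]
where $\alpha>0$ is so small that $\|a\|_{\cC^N}\leq\epsilon$. Apply Lemma \ref{l:link} at both ends, with $J=2N$ and $\kappa=\alpha$, to obtain large lags $-L_-$ and $+L_+$. Write $L_m=L_-$ for odd $m$ and $L_m=L_+$ for even $m$. Set
\[
\omega=0,\qquad \gamma=\frac{\lambda\gamma_-}{3L_-}+\frac{\lambda\gamma_+}{3L_+}.
\]
A solution with $\rho(0)=0$ increases from $-3$ to $3$. It crosses $I_m$ at constant speed during an interval $[x_m,x_m+3L_m]$. On this interval, $a$ is supported in $x_m+(1.2L_m,1.8L_m)$ and has integral $(-1)^{m+1}3\alpha L_m$.

\emph{The links.} For odd $m$, center a receiver $b_m$ at $x_m+L_m$ and an emitter $c_m$ at $x_m+2L_m$. For even $m$, exchange the two positions. For large lags, the windows are disjoint from one another and from the support of $a$. By the selection principle we can achieve
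\[
\langle b_m,\K*c_{m'}\rangle=0\quad(m\neq m'),\qquad \sigma_m:=\langle b_m,\K*c_m\rangle\geq\e^{-\alpha L_m}.
\]
Define
\[
c=\sum_m\e^{-\alpha L_m}c_m,\qquad b=\sum_m(-1)^{m+1}\sigma_m^{-1}\e^{-2\alpha L_m}b_m .
\]
As functions of $\rho$, these have $\cC^N$ norm at most $C\max_mL_m^N\e^{-\alpha L_m}$. For large lags, $b$, $c$ and $\gamma$ therefore have norm at most $\epsilon$.

\emph{The solutions.} Given $p\in\R^N$, put
\[
z=\sum_mp_{\lceil m/2\rceil}\e^{-\alpha L_m}\K*c_m ,
\]
and let $y$ solve $y'=ay+bz$ with $y(x_1)=0$. Across the window of $b_m$, the function $y$ changes by exactly $(-1)^{m+1}p_{\lceil m/2\rceil}\e^{-3\alpha L_m}$.

Suppose that $y(x_{2j-1})=0$. After the window of $b_{2j-1}$ we have $y=p_j\e^{-3\alpha L_-}$. The coefficient $a$ then raises $y$ to $p_j$, and $y$ keeps this value on the windows of $c_{2j-1}$ and $c_{2j}$. Next, $a$ lowers $y$ to $p_j\e^{-3\alpha L_+}$, and the receiver $b_{2j}$ returns it to zero.

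By induction this holds for every $j$. Hence $y$ has compact support and $z=\K*(cy)$, so $y$ solves \eqref{e:liny}. The map $p\mapsto y$ is linear and injective.

\medskip\noindent\emph{Case 2: $\K$ is thin at $-\infty$ but not at $+\infty$.}
Signals from the right are now too weak to switch a solution on. Instead, we let $N$ signals circulate from $x=-\infty$.

\emph{The links.} Apply Lemma \ref{l:link} with $J=N$. For the test functions that generate $\fB$ and $\fC$, there is $\eta>0$ with $|t_n|\leq C\e^{-\eta|n|}$ for $n\leq0$. Let $0<\alpha\leq\eta$ and $\kappa=\alpha/(24N^2)$, and let $L$ be a large lag given by the lemma. Put
\[
D=\lfloor L/(N-\tfrac12)\rfloor,\qquad d=ND-L .
\]
These are integers, with $D/2-N\leq d\leq D/2$, and $L\leq ND$ for large $L$.

For $n\in\Z$, center a receiver $b_n$ at $nD$ and an emitter $c_n$ at $nD+d$. We require $b_{n+N}=b_n(\cdot-ND)$ and $c_{n+N}=c_n(\cdot-ND)$. The pairs $(b_n,c_{n-N})$ are then the translates of $N$ links with lag $L$.

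Let $h_{nm}=\langle b_n,\K*c_m\rangle$. The requirement that $h_{nm}=0$ for $n-N<m<n$ amounts to one bilinear condition for each ordered pair of distinct links. By the selection principle we can therefore achieve
\begin{equation}\label{e:h1}
h_{nm}=0\quad(n-N<m<n),\qquad \sigma_n:=h_{n,n-N}\geq\e^{-\kappa L}.
\end{equation}
Since $\K$ is finite, and by the bound on $t_n$ for $n\leq0$, we also have
\begin{equation}\label{e:h2}
|h_{nm}|\leq C\quad\text{for all }n,m,\qquad |h_{nm}|\leq C\e^{-\eta(m-n+1/3)D}\quad\text{for }m\geq n .
\end{equation}

\emph{The clock.} Let $\alpha_1$ be smooth and $1$-periodic. We require that it has integral $1$ over $(0.2,0.3)$, has integral $-1$ over $(0.7,0.8)$, and vanishes elsewhere in $[0,1]$. With $\Gamma=\e^{\alpha D}$, put
\[
a(x)=\alpha\,\alpha_1(x/D),\qquad b=\Gamma^{-1/4}\sum_{n\leq0}b_n,\qquad c=\Gamma^{-1/4}\sum_{n\leq0}c_n .
\]
To realize these functions on $Z$, take $\omega=1/(ND)$ and $\gamma=\gamma_0(\rho)/D$. Here $\gamma_0$ is a fixed smooth function, positive exactly on $(-3,3)$ and equal to $10$ on $[0,1]$. Use the solution with $\theta=x/(ND)$ and $\rho(0.7D)=0$, so that $\rho(0.8D)=1$.

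Then $a=\alpha\,\alpha_1(N\theta)$, and we fix $\alpha$ so small that its $\cC^N$ norm is at most $\epsilon$. Each of $b$ and $c$ is a function of $\theta$ multiplied by a fixed cutoff that equals $1$ for $\rho\leq0$ and $0$ for $\rho\geq1$. Their $\cC^N$ norms are at most $CD^N\Gamma^{-1/4}$. For large $L$, all five functions have norm at most $\epsilon$.

\emph{The solutions.} Let $(p_n)_{n\leq0}$ be a bounded sequence satisfying
\begin{equation}\label{e:rec}
p_n=p_{n-1}+\Gamma^{1/2}\sum_{m\leq0}h_{nm}p_m,\qquad n\leq0 .
\end{equation}
Put $z=\Gamma^{-1/4}\K*\sum_{m\leq0}p_mc_m$, and let $y$ solve $y'=ay+bz$ with $y(d)=p_0$. The function $y$ is constant on each emitter window. Between the windows of $c_{n-1}$ and $c_n$ it is first divided by $\Gamma$, then increased by $\Gamma^{-1/2}\sum_mh_{nm}p_m$, and then multiplied by $\Gamma$.

By \eqref{e:rec}, we thus have $y=p_n$ on the window of $c_n$ for all $n\leq0$. So $z=\K*(cy)$, and $y$ solves \eqref{e:liny}. It is bounded on the left because $p$ and $z$ are bounded. It is bounded on the right because $b$ vanishes there and $a$ is periodic with mean zero.

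It remains to solve \eqref{e:rec}. By \eqref{e:h1}, it is equivalent to
\[
p_{n-N}=\sigma_n^{-1}\Big(\Gamma^{-1/2}(p_n-p_{n-1})-\sum_{m<n-N}h_{nm}p_m-\sum_{n\leq m\leq0}h_{nm}p_m\Big),\qquad n\leq0 .
\]
Let $q=\Gamma^{1/(4N)}$, and use the norm $\sup_{n\leq0}q^{-n}|p_n|$. By \eqref{e:h1} and \eqref{e:h2}, the right-hand side defines a linear operator of norm at most
\[
\e^{\kappa L}\Big(2\Gamma^{-1/2}q^N+C\sum_{j\geq1}q^{-j}+C\e^{-\eta D/3}q^N\sum_{j\geq0}(q\e^{-\eta D})^j\Big)
\leq C\e^{\kappa L}\e^{-\alpha D/(12N)}\leq C\e^{-\alpha D/(24N)} .
\]
Here we used $q^N=\e^{\alpha D/4}$, $\alpha\leq\eta$ and $L\leq ND$. The last bound is less than one for large $L$. Every choice of $p_{1-N},\dots,p_0$ therefore extends to a bounded solution of \eqref{e:rec}, which gives $N$ independent solutions of \eqref{e:liny}.

\medskip
The remaining case, in which $\K$ is thin at $+\infty$ only, follows from Case 2 by the substitution $x\mapsto-x$. This reflects $\K$ and changes the signs of $\omega,\gamma,a,b$.
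\end{proof}

\subsection{Proofs of Theorems \ref{t:neg} and \ref{t:iff} and of Corollary \ref{c:fs}}\label{s:end}

\begin{proof}[Proof of Theorem \ref{t:neg}]
By Lemma \ref{l:baire}, Proposition \ref{p:many} applies. Fix diffeomorphisms of $Z$ onto disjoint closed annuli $Z_N\subset\{0<|s|<1/N\}$, $N\geq2$. For each $N$, take the vector field $(\omega,\gamma)$ and the functions $a,b,c$ from the proposition. Multiply them by a fixed cutoff in $\rho$ that equals one on $[-3,3]$ and is supported in $(-4,4)$. Transport them to $Z_N$ and extend them by zero.

If $\epsilon=\epsilon_N$ is small enough, the resulting maps have $\cC^N(\R^2)$ norm at most $2^{-N}$. Their sums over $N$ converge in every $\cC^k$, and define $\Omega,a,b,c$. All derivatives vanish at the origin, because each partial sum vanishes near it. The clock solution in $Z_N$ is the required solution $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iff}]
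(i)$\Rightarrow$(ii). We have $\K=\K(\R)\delta_0+(\K^\sharp)'$. Let $E(x)=\e^{-x}\mathbf 1_{x>0}$. A bounded function $\bu$ solves \eqref{e:ide}, with $z=\K*\bg(\bu)$, if and only if $(\bu,z)$ is a bounded continuous solution of
\[
\bu-E*\big(\bu+\bff(\bu,z)\big)=0,\qquad z-\K(\R)\bg(\bu)-\K^\sharp*\big(D\bg(\bu)\bff(\bu,z)\big)=0 .
\]
The linear part of this system is an invertible triangular matrix times $\delta_0$, plus an integrable kernel with an exponential moment. So (H1) holds. The nonlinear part has the form \eqref{e:ex}. Since $z$ is small when $\bu$ is small, Theorem \ref{t:red} shows that $\bu\mapsto\Q(\bu,z)$ is the required injection.

(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). Suppose that (i) fails, and consider \eqref{e:sys} as a system \eqref{e:ide} for $\bu=(s,y)$. Its second equation is linear in $y$. For every $\delta>0$ and every large $N$, the set $\mathcal S_\delta$ therefore contains a ball in an $N$-dimensional affine space. By the Borsuk--Ulam theorem, such a ball has no continuous injection into $\R^M$ when $M<N$.

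We turn to the last assertion. If $\K$ has an exponential moment, so does $\K^\sharp$. For $\K\geq0$ the converse follows from Fubini's theorem. For $\K\in W^{1,1}$, we compare $\K$ with a difference quotient of $\K^\sharp$ and obtain
\[
\int_n^{n+1}|\K|\leq t\|\K'\|_{L^1}+\frac2t\int_n^{n+2}|\K^\sharp|,\qquad 0<t\leq1,\quad |n|\geq3 .
\]
If $\K^\sharp\in L^1_\eta$, the choice $t=\e^{-\eta|n|/2}$ shows that the left-hand side decays exponentially.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:fs}]
By the last part of Theorem \ref{t:iff}, Theorem \ref{t:neg} applies to $\K$. Let
\[
E_1(x)=(1+x)\e^{-x}\mathbf 1_{x>0},\qquad E_2(x)=x\e^{-x}\mathbf 1_{x>0}.
\]
Then $\nu\widehat E_1(\nu)=1-\widehat E_2(\nu)$, and both $E_2$ and $E_2'$ have exponential moments. Convolving the differential equations in \eqref{e:sys} with $E_1$, we see that each bounded solution gives a solution $u=(s,y,w,z)$ of
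\begin{align*}
s-E_2*s-E_1*\Omega(s)&=0, & w-c(s)y&=0,\\
y-E_2*y-E_1*\big(a(s)y+b(s)z\big)&=0, & z-\K*w&=0 .
\end{align*}
This system has the form \eqref{e:fs}, with a nonlinearity of the form \eqref{e:ex}. Its linear part is triangular, with determinant $(1-(1+\nu)^{-2})^3$. This gives (i)--(iii). Property (iv) follows from Theorem \ref{t:neg} by scaling $(y,w,z)$.
\end{proof}

\section{Applications}\label{s:app}

\paragraph{Neural fields on cylinders.} Let $Y$ be a compact metric space with a finite Borel measure, and consider
\[
u(x,y)=\int_\R\int_YK(x-x',y,y')\,S(u(x',y'),\mu)\,\md y'\md x',
\]
with $K\in L^1_{\eta_0}(\R,\cC(Y\times Y))$, $S\in\cC^k$ and $S(0,0)=0$. On $X=\cC(Y)$, the symbol of the linearization is a compact perturbation of the identity and tends to the identity at high frequencies. Theorem \ref{t:red} therefore applies. The kernel need not be continuous in $x$, and need not have finite rank or any symmetry in $y$.

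\paragraph{Advance-delay equations without derivatives.} For $X=\R^n$, let $\T=\sum_jA_j\delta_{\xi_j}+K_{\rm a}\in\cA_{\eta_0}$, with arbitrary real shifts $\xi_j$. By the first step in the proof of Lemma \ref{l:symbol}, ellipticity is equivalent to
\[
\inf_{\ell\in\R}\Big|\det\sum_jA_j\e^{-\rmi\ell\xi_j}\Big|>0 .
\]
The reduction thus holds for all nonlinearities satisfying (H2) if and only if this inequality holds.

\paragraph{Subexponential weights.} Corollary \ref{c:fs} applies to $(1+x^2)^{-p}$ with $p>1/2$, to $\e^{-|x|^\beta}$ with $0<\beta<1$, and to $\e^{-|x|/\log(2+|x|)}$. More generally, let $\varpi\geq1$ be any continuous weight with $\log\varpi(x)=\mathrm{o}(|x|)$. For a nonzero $\psi\geq0$ in $\cD$, the kernel
\[
\K(x)=\sum_{j\geq1}\frac{\psi(|x|-3j)}{j^2\max_{|\xi|\leq3j+1}\varpi(\xi)}
\]
is smooth, even and nonnegative. It satisfies $\int(|\K|+|\K'|)\varpi<\infty$ but has no exponential moment. So no such weight can replace $\e^{\eta|x|}$ in the theorem of \cite{fs}. Case 2 of Proposition \ref{p:many} includes kernels supported on a half-line, so the obstruction also occurs for equations with infinite delay.

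\section{Discussion}\label{s:disc}

\paragraph{Particular equations.} Theorem \ref{t:iff} characterizes the kernels for which a reduction holds for all systems. The counterexample uses three components and a nonlinearity that is smooth but not analytic. We have not decided what happens for a given scalar equation, or within the class of polynomial nonlinearities. Constructions of individual solutions, as in \cite{st}, are not affected by our results.

\paragraph{Singular continuous kernels.} Theorem \ref{t:iff} covers all finite measures. Theorem \ref{t:red}, in which the kernel also forms the principal part, excludes a singular continuous component. For such measures, a lower bound on the symbol does not imply that the inverse is a measure, and Lemma \ref{l:symbol} would need a different hypothesis.

\paragraph{Choice of function spaces.} Like \cite{cs}, we work with continuous functions. Hypothesis (H2) covers the superposition operators, convolutions and compositions \eqref{e:ex} that occur in the applications of \cite{fs}. It does not cover nonlinearities that are defined on $H^1$ only.

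\appendix
\section{Smoothness of the fixed point}\label{a:smooth}

We follow the fiber contraction argument of \cite{vdb}; see also \cite{vvg}. We repeatedly use the following fact: a sequence that is bounded in $\cC_{-\zeta}$ and converges locally uniformly also converges in $\cC_{-\zeta'}$ for every $\zeta'>\zeta$.

Call a family $w(p)(x)$ \emph{regular} if its derivatives $\partial^lw$ with respect to $p$ exist for $l\leq k$, are continuous in $(p,x)$, and satisfy
\[
\sup_p\|\partial^lw(p)\|_{-l\sigma}<\infty,\qquad 1\leq l\leq k .
\]
Since $k\sigma<\eta$, a regular family in $\cC_{-\eta}$ is a $\cC^k$ map into $\cC_{-\eta}$. It thus suffices to show that $h$ is regular.

Let $w$ be regular with values in $\cB$. Then $V(w(p),v_0)$, $\chi_\epsilon(V)$ and $U$ are regular. By \eqref{e:shift}, $\|\tau_x\partial^lU\|_{-\eta_0}\leq C\e^{l\sigma|x|}$. The chain rule now shows that $S(w(p),p)$ is regular, with
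\[
\partial^l\big[S(w(p),p)\big]=\mathcal L(w,p)\,\partial^lw+\mathcal N_l(w,p;\partial w,\dots,\partial^{l-1}w),
\]
where
\[
\mathcal L(w,p)\tilde w=-D_u\F(U,\mu)\big[\sC D\chi_\epsilon(V)V(\tilde w,0)+G*\tilde w\big].
\]
The term $\mathcal N_l$ is a finite sum of expressions built from derivatives of $F$ and $\chi_\epsilon$. Each is multilinear in derivatives of $w$ of order less than $l$, and the total order of these derivatives is at most $l$. The formulas for $\mathcal L$ and $\mathcal N_l$ make sense for any $w\in\cB$, with arbitrary elements of $\cC_{-j\sigma}$ in place of $\partial^jw$. They have three properties.
\begin{itemize}
\item[(a)] $\mathcal L(w,p)$ has norm at most $1/2$ on $\cC_{-\zeta}$ for $\sigma\leq\zeta\leq\eta$, by the choice of $\epsilon$.
\item[(b)] $\mathcal N_l$ is bounded in $\cC_{-l\sigma}$ when its arguments are bounded in the spaces $\cC_{-j\sigma}$, $j<l$.
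\item[(c)] Subject to such bounds, $\mathcal N_l$ and $\mathcal L(w,p)\tilde w$ are sequentially continuous for locally uniform convergence of their arguments. This follows from dominated convergence in the integrals and from the continuity of $D^jF$.
\end{itemize}

Let $h_0=0$ and $h_{m+1}(p)=S(h_m(p),p)$. These families are regular, and they converge to $h$ in $\cC_{-\sigma}$, uniformly in $p$. So $h$ is continuous. By (a), (b) and induction on $l$, the derivatives $\partial^lh_m(p)$ are bounded in $\cC_{-l\sigma}$, uniformly in $m$ and $p$.

Suppose that, for all $j<l$, the derivative $\partial^jh$ exists, is continuous, and is the locally uniform limit of $\partial^jh_m(p)$ for each $p$. Let $H(p)\in\cC_{-l\sigma}$ be the unique solution of
\[
H=\mathcal L(h(p),p)H+\mathcal N_l(h,p;\partial h,\dots,\partial^{l-1}h).
\]
It is bounded uniformly in $p$. By (a) and (c), the errors $e_m=\|\partial^lh_m(p)-H(p)\|_{-\eta}$ satisfy $e_{m+1}\leq e_m/2+\mathrm{o}(1)$, so $e_m\to0$. Subtracting the equations for $H(p')$ and $H(p)$ shows in the same way that $H$ is continuous in $p$. Finally, passing to the limit in
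\[
\partial^{l-1}h_m(p')-\partial^{l-1}h_m(p)=\int_0^1\partial^lh_m(p+t(p'-p))[p'-p]\,\md t
\]
gives $\partial^lh=H$. By induction, $h$ is regular.

\section{Hankel determinants}\label{a:had}

We prove Lemma \ref{l:had} by induction on $R$, following Hadamard \cite{had}. Write $\Delta_n^R$ for the determinant, with $\Delta_n^0=1$. The case $R=1$ is the hypothesis.

Suppose that the claim holds for $R$ and fails for $R+1$, and put $d_n=\Delta_n^R$. Then $d_n\to0$. The Desnanot--Jacobi identity gives $C$ and $q<1$ such that
\begin{equation}\label{e:dj}
|d_{n+1}d_{n-1}-d_n^2|=|\Delta_{n-1}^{R+1}\Delta_{n+1}^{R-1}|\leq Cq^n .
\end{equation}
Choose $\sqrt q<r_1<r<1$, and put $\vartheta=q/r_1^2<1$. The sequence $|d_n|r^{-n}$ is unbounded. Hence there are arbitrarily large $n_0$ with
\[
|d_{n_0}|\geq r^{n_0},\qquad |d_{n_0}|\geq r|d_{n_0-1}| .
\]
Take such an $n_0$ so large that $C\vartheta^{n_0}<1$ and $\prod_{n\geq n_0}(1-C\vartheta^n)\geq r_1/r$. Then $d_{n_0-1}\neq0$ by \eqref{e:dj}.

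Let $u_n=|d_n/d_{n-1}|$. As long as $|d_n|\geq r_1^n$, inequality \eqref{e:dj} gives $|u_{n+1}/u_n-1|\leq C\vartheta^n$. By induction, $u_n\geq r_1$ and $|d_n|\geq r_1^n$ for all $n\geq n_0$. So $u_n$ converges at a geometric rate to some $u>0$, and $|d_n|/u^n$ has a positive limit. Since $\limsup|d_n|^{1/n}=1$, we have $u=1$. This contradicts $d_n\to0$.\qed

\end{document}
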